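\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On unramified alternating extensions of cyclic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d\ge 3$ and all sufficiently large $n$, infinitely many cyclic number fields of degree $d$ have an $A_n$-extension unramified at all finite primes. This extends the theorem of Uchida and Yamamoto on quadratic fields. The same holds for Galois number fields with any prescribed non-trivial group of odd order. The proof rests on a construction of $A_n$-extensions of $\Q$ whose inertia groups have a prescribed odd prime order and whose ramified primes all split completely in a prescribed number field.
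\end{abstract}
\maketitle

\section{Introduction and summary of results}
A basic existence problem in algebraic number theory asks which finite groups are Galois groups of unramified extensions of the fields in a given family. For abelian groups this is a question on class groups. For non-solvable groups, most of what is known concerns quadratic fields. Uchida \cite{Uch} and Yamamoto \cite{Yam} proved in 1970 that every alternating group occurs over infinitely many quadratic fields. The infinite primes were subsequently treated in \cite{Ymm} and \cite{Ked}, and other non-solvable groups in, e.g., \cite{KNS} and \cite{Koe2}. For cyclic fields of higher degree, there are results on $3$-groups over cubic fields (\cite{Nom}), and results in which the degree of the field may depend on the group (\cite{KK}).

Here we fix the Galois group of the base field and look for unramified alternating extensions. A new difficulty arises already for cyclic cubic fields. Using Mestre's covers \cite{Mes}, K\"onig \cite{Koe} constructed $A_n$-extensions of $\Q$ whose non-trivial inertia groups are generated by $3$-cycles. These become unramified over suitable non-Galois cubic fields (\cite[Section 2]{KNS}). To do the same over a cyclic cubic field, one needs every ramified prime to be congruent to $1$ modulo $3$. As noted in \cite[Section 6.2]{Koe}, for a given cover this amounts to a hard question about the prime divisors of values of a polynomial. We know of no earlier result giving unramified $A_n$-extensions, for infinitely many $n$, over cyclic fields of a fixed odd degree.

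We solve this problem for all large $n$, over cyclic fields of any degree and over Galois fields with any non-trivial group of odd order (Theorem \ref{thm:main}). For cyclic cubic fields, every $n\ge 96$ is covered. The result is deduced from Theorem \ref{thm:type}, which prescribes both the inertia groups of an extension of $\Q$ and a splitting condition on its ramified primes. Section \ref{sec:crit} reduces the latter theorem to the construction of a suitable cover, which is carried out in Section \ref{sec:proof}. Following Hilbert \cite{Hil} and Mestre \cite{Mes}, we use rational functions whose derivative is close to a perfect power. We take it to be a power of a norm, which builds the splitting condition into the branch points. The main work is to ensure that no prime ramifies in all fibers. For this we let poles collide $p$-adically, and use quadratic reciprocity to fit the local solutions together. Section \ref{sec:related} contains further consequences and describes what remains open.

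\section{Unramified extensions and inertia groups}
As in \cite{Uch} and \cite{Yam}, \emph{unramified} means unramified at all finite primes. A \emph{$\Gamma$-field} is a Galois extension of $\Q$ with group $\Gamma$.

\begin{question}\label{ques}
Let $\Gamma$ be a non-trivial finite group and $n\ge 5$. Are there infinitely many $\Gamma$-fields with an unramified Galois extension of group $A_n$?
\end{question}

We approach this through extensions of $\Q$ of the following kind.

\begin{definition}
Let $e\ge 2$ and let $M$ be a Galois number field. A Galois extension $L/\Q$ with group $G\le S_n$ is \emph{of type $(e,M)$} if each of its inertia groups is generated by a power of an $e$-cycle, and each prime ramified in $L$ splits completely in $M$.
\end{definition}

The link with Question \ref{ques} is Abhyankar's lemma: if $K$ and $L$ are Galois number fields, and $L$ is tamely ramified at $p$ with ramification index dividing that of $K$, then $LK/K$ is unramified above $p$.

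\begin{proposition}\label{prop:cyclic}
Let $\ell$ be a prime divisor of $d$, and let $n\ge5$. Let $L/\Q$ be of type $(\ell,\Q(\zeta_d))$, with group $A_n$ or $S_n$, and unramified at the primes dividing $2d$. Then there is a cyclic field $K$ of degree $d$, with the same ramified primes as $L$, such that $LK/K$ is unramified with group $A_n$.
\end{proposition}
\begin{proof}
The set $T$ of primes ramified in $L$ is non-empty, and $p\equiv1 \bmod d$ for all $p\in T$. For $p\in T$ choose a Dirichlet character $\chi_p$ of conductor $p$ and order $d$, and let $K$ be the field belonging to $\prod_{p\in T}\chi_p$. It is cyclic of degree $d$, totally ramified at the primes of $T$ and unramified elsewhere. Hence $LK/K$ is unramified.

The group $\Gal(L/\Q)$ is generated by its inertia groups. For odd $\ell$ it is therefore $A_n$, and $L\cap K=\Q$. For $\ell=2$ it is $S_n$. In this case the quadratic subfields of $L$ and of $K$ are both ramified exactly at $T$. As $2\notin T$, they coincide, and again $\Gal(LK/K)=A_n$.
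\end{proof}

To state our results, put
$$n_0(E):=2E(E+8).$$

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group and $\ell$ a prime divisor of $|\Gamma|$.
\begin{itemize}
\item[a)] If $\Gamma$ is cyclic of order $d\ge3$, then Question \ref{ques} has a positive answer for all $n\ge n_0((\ell-1)\varphi(d))$.
\item[b)] If $|\Gamma|$ is odd, then Question \ref{ques} has a positive answer for all $n\ge n_0((\ell-1)^2)$.
\item[c)] Let $\Phi/\Q(t)$ be a regular Galois extension with group $\Gamma$, one of whose ramification indices is divisible by $\ell$. Then, for every sufficiently large $n$, infinitely many $\Gamma$-fields among the specializations of $\Phi$ have an unramified Galois extension with group $A_n$ if $\ell$ is odd, and with group $S_n$ if $\ell=2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:type}
Let $e\ge2$ and let $M$ be a Galois number field such that $E:=(e-1)[M:\Q]$ is even. Let $n\ge n_0(E)$, and put $G=A_n$ for odd $e$ and $G=S_n$ for even $e$. Then, for every finite set $S$ of primes, there is a Galois extension of $\Q$ with group $G$ which is of type $(e,M)$ and unramified at the primes of $S$.
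\end{theorem}

The parity assumption can always be met by enlarging $M$. We prove Theorem \ref{thm:type} in Section \ref{sec:proof} and derive Theorem \ref{thm:main} from it in Section \ref{sec:main}.

\section{Prerequisites}
\textit{Specializations}. A finite Galois extension $\Omega/\Q(s)$ is \emph{regular} if $\Q$ is algebraically closed in $\Omega$. For $s_0\in\Q$, we write $\Omega_{s_0}$ for the residue field of $\Omega$ above $s\mapsto s_0$. If $\Omega$ is the splitting field of a polynomial $P\in\Q[s][x]$, monic in $x$, and $P(s_0,x)$ is separable, then $\Omega_{s_0}$ is the splitting field of $P(s_0,x)$. We use Beckmann's theorem \cite[Proposition 4.2]{Bec} in the following form.

\begin{proposition}\label{prop:beck}
Let $\Omega/\Q(s)$ be a regular Galois extension. Let $m_1,\dots,m_r$ be the minimal polynomials over $\Q$ of its finite branch points, and let $\sigma_i$ generate an inertia group above a root of $m_i$. There is a finite set $S_0$ of primes with the following property. Let $p\notin S_0$, and let $s_0\in\Q$ be $p$-integral and not a branch point. If all $m_i(s_0)$ are $p$-adic units, then $p$ is unramified in $\Omega_{s_0}$. If $\nu:=\ord_p m_i(s_0)>0$ for some $i$, then the inertia groups at $p$ in $\Omega_{s_0}$ are conjugate to $\langle\sigma_i^\nu\rangle$.
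\end{proposition}

We always take $S_0$ so large that, for $p\notin S_0$, every $m_i$ is $p$-integral and separable modulo $p$.

\textit{Fibers over $p$-adic fields}. Let $\Q_p^{\ur}$ be the maximal unramified extension of $\Q_p$. We call a polynomial over $\Q_p$ \emph{unramified} if it is separable and splits over $\Q_p^{\ur}$. By Krasner's lemma, this is an open condition on polynomials of a given degree. Unramified fibers can often be found close to a branch point (compare \cite[Theorem 4.1]{Koe}). For rational functions, this takes the following explicit form.

\begin{lemma}\label{lem:poles}
Let $f\in\Q_p(x)$ be non-constant, with all poles in $\mathbb{P}^1(\Q_p^{\ur})$. At a pole $u$, write $f=c_uz^{-r_u}(1+O(z))$, where $z=x-u$, or $z=1/x$ if $u=\infty$. Assume that no $r_u$ is divisible by $p$. If $t\in\Q_p$ has sufficiently large absolute value and $r_u$ divides $\ord_p(t/c_u)$ for all $u$, then $f^{-1}(t)$ consists of $\deg f$ distinct points of $\Q_p^{\ur}$.
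\end{lemma}
\begin{proof}
Near $u$ we have $f=c_uy^{-r_u}$, where $y=z+O(z^2)$ is a convergent power series over $\Q_p(u)$ with a convergent inverse. The $r_u$ solutions of $y^{r_u}=c_u/t$ lie in a finite unramified extension, and they tend to $0$ as $|t|\to\infty$. They give $r_u$ points of the fiber near $u$. Since $\sum_u r_u=\deg f$, there are no others.
\end{proof}

\section{Specializations of type $(e,M)$: a criterion}\label{sec:crit}
The next statement is the specialization method of \cite[Theorem 4.1]{Koe} and \cite[Section 4]{KNS}, with the fields of definition of the branch points taken into account.

\begin{proposition}\label{prop:crit}
Let $P\in\Q[s][x]$ be monic and separable of degree $n$ in $x$. Let $\Omega$ be its splitting field over $\Q(s)$, and let $G\le S_n$ be its Galois group over $\overline{\Q}(s)$. Assume the following.
\begin{itemize}
\item[i)] At every finite branch point $s_1$ of $\Omega/\Q(s)$, the inertia groups are generated by $e$-cycles, and $M\subseteq\Q(s_1)$.
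\item[ii)] For every prime $p$ there is $s_p\in\Q_p$ such that $P(s_p,x)$ is unramified.
\end{itemize}
Then, for every finite set $S$ of primes, some specialization of $\Omega$ has group $G$, is of type $(e,M)$ and is unramified at the primes of $S$.
\end{proposition}
\begin{proof}
By ii) and Krasner's lemma, each prime is unramified in some specialization of $\Omega$. The constant field of $\Omega$ lies in all specializations, so it equals $\Q$ by Minkowski's theorem. Thus $\Omega/\Q(s)$ is regular with group $G$.

Enlarge $S$ so that it contains the set $S_0$ of Proposition \ref{prop:beck}. Consider the rational numbers which are integral outside $S$ and close to $s_p$ for all $p\in S$. They include an arithmetic progression. By Hilbert's irreducibility theorem, we find $s_0$ among them such that $\Omega_{s_0}$ has group $G$, and this field is unramified at the primes of $S$.

Let $p$ ramify in $\Omega_{s_0}$. By Proposition \ref{prop:beck}, its inertia groups are generated by powers of $e$-cycles, and the minimal polynomial of some finite branch point $s_1$ has a root modulo $p$. By Hensel's lemma, $\Q(s_1)$ embeds into $\Q_p$. So does $M$, and hence $p$ splits completely in $M$.
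\end{proof}

\section{Proof of Theorem \ref{thm:type}}\label{sec:proof}
We construct a rational variety parameterizing certain rational functions, and then treat conditions i) and ii) of Proposition \ref{prop:crit} in separate lemmas.

Put $\mu=[M:\Q]$. Let $k$ be the integer with $9\le k\le E+8$ and $k\equiv 2-n \bmod E$, and set
$$a:=n-k,\qquad m:=\frac{n+k-2}{E}.$$
Since $E$ is even and $n\ge n_0(E)$, the integer $a$ is even and positive, and we have $m\ge 2k$ and $n>2e$. Our functions will have a pole of order $a$ at infinity and $k$ simple poles. The fields of definition of the simple poles come from the following lemma.

\begin{lemma}\label{lem:primes}
There are distinct primes $\rho_1,\dots,\rho_j$, with $1\le j\le4$, all congruent to $3$ modulo $4$ and prime to $a$, whose product $R$ satisfies:
\begin{itemize}
\item[I)] $(a+1)R$ is a square in $\Q_p$ for every prime $p\mid a$;
\item[II)] $-\frac a2\cdot\frac Rp$ is a square in $\Q_p$ for every prime $p\mid R$.
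\end{itemize}
\end{lemma}
\begin{proof}
Write $a=2b$, and choose $j\in\{1,2,3,4\}$ with $j\equiv-b\bmod 4$. Take any distinct primes $\rho_1,\dots,\rho_{j-1}\equiv3\bmod4$ not dividing $a$. By Dirichlet's theorem there is a further prime $\rho_j$ such that $R\equiv a+1\bmod 8a$ and such that II) holds at $\rho_1,\dots,\rho_{j-1}$. The congruence gives I). It also gives $R\equiv 2b+1\equiv(-1)^j\bmod4$, so that $\rho_j\equiv3\bmod4$.

It remains to prove II) at $\rho_j$. By quadratic reciprocity,
$$\prod_{i=1}^j\left(\frac{-bR/\rho_i}{\rho_i}\right)=(-1)^{j(j-1)/2}\left(\frac{-b}{R}\right).$$
Since $R\equiv 2b+1\bmod 4b$, the Jacobi symbol on the right is
$$\left(\frac{-b}{2b+1}\right)=\left(\frac{2}{2b+1}\right)=(-1)^{b(b+1)/2}.$$
As $j\equiv-b\bmod4$, the product equals $1$. Its first $j-1$ factors equal $1$, and hence so does the last.
\end{proof}

Fix such primes, and consider the \'etale algebra
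$$B:=\Q(\sqrt{-\rho_1})\times\dots\times\Q(\sqrt{-\rho_j})\times\Q^{k-2j}.$$
It has degree $k$, has at least one factor $\Q$, and is unramified at all primes not dividing $R$.

For a field $K$ of characteristic zero, write $B_K=B\otimes K$ and $M_K=M\otimes K$, and let $N\colon M_K[x]\to K[x]$ be the norm. Let $V(K)$ be the set of triples $(\theta,v,h)\in B_K\times K\times M_K[x]$, with $h$ monic of degree $m$, such that
\begin{itemize}
\item the characteristic polynomial $w$ of $\theta$ is separable and prime to $(x-v)N(h)$;
\item all residues of $(x-v)N(h)^{e-1}w^{-2}\,dx$ vanish.
\end{itemize}
Such a triple determines a unique $g\in K(x)$ with
\begin{equation}\label{eq:g}
g'=\frac{a\,(x-v)\,N(h)^{e-1}}{w^2},\qquad g(v)=0 .
\end{equation}
This function has simple poles at the roots of $w$. Since $1+Em-2k=a-1$, its leading term at infinity is $x^a$. Thus $g$ has degree $n$, and $wg$ is a monic polynomial of degree $n$. The coefficients of $wg$ form the unique solution of a linear system given by \eqref{eq:g}, so they are regular functions of the triple.

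\begin{lemma}\label{lem:rational}
$V$ is isomorphic over $\Q$ to a non-empty open subset of $\mathbb{A}^{\mu m+1}$.
\end{lemma}
\begin{proof}
For a polynomial $Q$, the residue of $Qw^{-2}dx$ at a simple root $u$ of $w$ is $(Q'w'-Qw'')(u)/w'(u)^3$. Given the first condition on a triple, the second one is therefore equivalent to
$$(e-1)\Tr\frac{h'(\theta)}{h(\theta)}=\frac{w''(\theta)}{w'(\theta)}-\frac1{\theta-v},$$
where $\Tr\colon M\otimes B_K\to B_K$ is the trace. In other words, the element
$$\eta:=\frac{h'(\theta)}{h(\theta)}-\frac1E\left(\frac{w''(\theta)}{w'(\theta)}-\frac1{\theta-v}\right)$$
must have trace zero. By Hermite interpolation, $h\mapsto(h(\theta),h'(\theta))$ is a bijection from $M_K[x]/(w^2)$ to $(M\otimes B_K)^2$. So we may use as coordinates $\theta$, $v$, $h(\theta)$, $\eta\in\ker\Tr$, and the quotient of $h$ upon division by $w^2$, which is monic of degree $m-2k$. The only restrictions are that $w$ be separable and that $\theta-v$ and $h(\theta)$ be invertible. The number of coordinates is
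$$k+1+\mu k+(\mu-1)k+\mu(m-2k)=\mu m+1.\qedhere$$
\end{proof}

Let $V^\circ\subseteq V$ be the open subset on which $(x-v)N(h)$ is separable and $g$ takes distinct values at its roots.

\begin{lemma}\label{lem:generic}
$V^\circ$ is non-empty.
\end{lemma}
\begin{proof}
We work over $\C$. Consider the morphism $V\times\mathbb{A}^1\to\mathbb{A}^{\mu m+1}$ which sends a triple and a constant $\gamma$ to the monic polynomial $\prod_\xi(T-g(\xi)-\gamma)$. Here $\xi$ runs through the roots of $(x-v)N(h)$, with multiplicity.

On a fiber of this morphism, the branch locus of $g+\gamma$ is fixed. There are only finitely many covers of degree $n$ with this branch locus, so the functions $g+\gamma$ fall into finitely many classes under precomposition with M\"obius transformations. Each of them has infinity as its only multiple pole, with leading term $x^a$. Hence two functions in one class differ by a substitution $x\mapsto\zeta x+\beta$ with $\zeta^a=1$. Moreover, by \eqref{eq:g}, the function $g+\gamma$ determines the triple and $\gamma$ up to finitely many choices.

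The fibers thus have dimension at most $1$. Since the source has dimension $\mu m+2$, the morphism is dominant, and its image contains a separable polynomial.
\end{proof}

To a point of $V$ we attach the polynomial
$$P(s,x):=w(x)\bigl(g(x)+Rs^2\bigr),$$
which is monic of degree $n$ in $x$.

\begin{lemma}\label{lem:monodromy}
For every point of $V^\circ(\Q)$, the polynomial $P$ satisfies condition i) of Proposition \ref{prop:crit}. Its Galois group over $\overline{\Q}(s)$ is $A_n$ for odd $e$, and $S_n$ for even $e$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, the finite branch points of $g$ are $0$ and the values $g(\xi)$ at the roots $\xi$ of $N(h)$. Inertia is generated by a transposition at $0$, and by an $e$-cycle at each $g(\xi)$.

We claim that $g$ is indecomposable over $\overline{\Q}$. Suppose that $g=g_1\circ g_2$, with degrees $d_1,d_2>1$, and let $y$ be a critical point of $g_1$ with $g_1(y)\ne\infty$. All points of $g_2^{-1}(y)$ are critical for $g$, with the same finite value, so there is only one of them. Hence $g_2$ is totally ramified above $y$, and the ramification index of $g_1$ at $y$ is at most $e/d_2$. As $g_2$ has at most two totally ramified points, there are at most two such $y$. The Riemann--Hurwitz formula for $g_1$ now gives
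$$2d_1-2\le(d_1-1)+2(e/d_2-1).$$
This implies $n=d_1d_2<2e$, a contradiction. The geometric monodromy group of $g$ is therefore primitive. It contains a transposition, so it is $S_n$.

The substitution $t=-Rs^2$ removes the ramification at $0$. The finite branch points of the splitting field of $P$ are thus the solutions of $-Rs_1^2=g(\xi)$, and their inertia groups are generated by $e$-cycles. The group of $P$ over $\overline{\Q}(s)$ is generated by these inertia groups and has index at most $2$ in $S_n$. This proves the second assertion.

Finally, suppose that $\tau\in\Gal(\overline{\Q}/\Q)$ fixes $s_1$. Then $g(\tau\xi)=g(\xi)$, so $\tau\xi=\xi$. The polynomial $N(h)=\prod_{\sigma\in\Gal(M/\Q)}\sigma h$ is separable, so $\xi$ is a root of $\sigma h$ for exactly one $\sigma$. It is also a root of $\tau\sigma h$. Hence $\tau$ is trivial on $M$, which shows $M\subseteq\Q(s_1)$.
\end{proof}

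We come to condition ii). This is a real restriction: for trinomials with alternating group, for instance, ramification at certain primes is unavoidable in many degrees (\cite{PV}). Call a point of $V(\Q_p)$ \emph{good} if $P(s_p,x)$ is unramified for some $s_p\in\Q_p$. The good points form an open subset of $V(\Q_p)$.

\begin{lemma}\label{lem:local}
If $p\nmid aR$, then every point of $V(\Q_p)$ is good. If $p\mid aR$, then $V(\Q_p)$ contains a good point.
\end{lemma}
\begin{proof}
If $p\nmid aR$, then the roots of $w$ lie in $\Q_p^{\ur}$. Lemma \ref{lem:poles} applies to $g$ and $t=-Rs_p^2$, where $s_p=p^{-a\nu}$ and $\nu$ is large.

Now let $p\mid aR$. If $p\mid a$, we let one simple pole tend to infinity. If $p\mid R$, we let two conjugate poles tend to each other. The notation for the two cases is as follows.

\smallskip
\textit{Case I: $p\mid a$.} Write $B_{\Q_p}=\Q_p\times\Q_p[x]/(u)$, with $u$ monic and unramified of degree $k-1$. Put
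$$w_\epsilon=(1-\epsilon x)\,u,\qquad\lambda_0=1 .$$

\textit{Case II: $p\mid R$.} Write $B_{\Q_p}=\Q_p(\sqrt{-p})\times\Q_p[x]/(u)$, with $u$ monic and unramified of degree $k-2$ and $u(0)\ne0$. Put
$$w_\epsilon=(x^2-\epsilon)\,u,\qquad\lambda_0=x .$$

In both cases $w_0^2/\lambda_0$ is a polynomial of degree less than $2k\le m$.

\smallskip
\textit{Step 1: The limit function.} Choose a monic $h_0\in\Q_p[x]$ of degree $m$ with
$$h_0\equiv1,\qquad Eh_0'\equiv\begin{cases}u''/u'&\text{in Case I},\\ u''/u'+3/x&\text{in Case II}\end{cases}\pmod u .$$
In Case II, require also that $h_0\equiv1+\gamma x^2\bmod x^3$, where $\gamma$ is chosen so that the coefficient of $x^2$ in the power series $h_0^E/u^2$ vanishes. These conditions prescribe $h_0$ modulo $w_0^2/\lambda_0$, so they can be met. They make $h_0$ prime to $w_0$, and they ensure that $\lambda_0h_0^Ew_0^{-2}dx$ has no residues. Let $f_0\in\Q_p(x)$ be a primitive. Its poles are simple at the roots of $u$, and the remaining ones have leading terms
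\begin{align*}
\text{Case I:}\quad &\frac{x^{a+1}}{a+1}\ \text{ at }\infty;\\
\text{Case II:}\quad &\frac{x^a}{a}\ \text{ at }\infty,\qquad -\frac{1}{2u(0)^2x^2}\ \text{ at }0 .
\end{align*}
Hence $F_0:=w_0f_0$ is a polynomial of degree $n$, prime to $w_0$.

All pole orders of $f_0$ are prime to $p$. The leading coefficient at $\infty$ is a $p$-adic unit, and in Case II the one at $0$ has even valuation. Applying Lemma \ref{lem:poles}, with $\ord_pt$ a large negative multiple of $a(a+1)$, we find $t\in\Q_p$ such that $F_0-tw_0$ is unramified. We keep this $t$ fixed.

\smallskip
\textit{Step 2: Deformation.} Consider the equation
\begin{equation}\label{eq:wronski}
F'w_\epsilon-Fw_\epsilon'-\lambda h^E=0
\end{equation}
in unknowns $F,\lambda,h\in\Q_p[x]$, where $\deg F\le n$, $\deg\lambda\le1$ and $h$ is monic of degree $m$. Its left side lies in the space of polynomials of degree at most $n+k-1$. For $\epsilon=0$ it has the solution $(F_0,\lambda_0,h_0)$. The differential in $(F,\lambda,h)$ at this point is
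$$(\dot F,\dot\lambda,\dot h)\longmapsto\dot F'w_0-\dot Fw_0'-\dot\lambda h_0^E-E\lambda_0h_0^{E-1}\dot h,\qquad\deg\dot h<m .$$

We show that it is surjective. Let $Q$ have degree at most $n+k-1$, and recall that $\deg h_0^E=n+k-2$. Choose $\dot\lambda$ so that $Q+\dot\lambda h_0^E$ has degree at most $n+k-2$ in Case I, and is divisible by $x$ in Case II. Since $h_0$ is invertible modulo $w_0^2/\lambda_0$, we can then choose $\dot h$ so that
$$Q_1:=Q+\dot\lambda h_0^E+E\lambda_0h_0^{E-1}\dot h$$
is divisible by $w_0^2$. In both cases $\deg Q_1\le n+\deg w_0-1$. Let $H$ be a primitive of the polynomial $Q_1/w_0^2$, and put $\dot F=w_0H$. Then $\deg\dot F\le n$ and $\dot F'w_0-\dot Fw_0'=Q_1$, so $(\dot F,\dot\lambda,\dot h)$ maps to $Q$.

By the $p$-adic implicit function theorem, \eqref{eq:wronski} has solutions $(F_\epsilon,\lambda_\epsilon,h_\epsilon)$ which depend analytically on small $\epsilon\in\Q_p$ and extend the given one. Let $\epsilon\ne0$ be small. In Case II, take $\epsilon=-p^{2\nu+1}$ with $\nu$ large. Then $w_\epsilon$ is separable of degree $k$, and $\Q_p[x]/(w_\epsilon)\cong B_{\Q_p}$. By continuity, $F_\epsilon$ has degree $n$ and is prime to $w_\epsilon$, and $F_\epsilon-tw_\epsilon$ is unramified. Evaluating \eqref{eq:wronski} at the roots of $w_\epsilon$ shows that $w_\epsilon$ is prime to $\lambda_\epsilon h_\epsilon$. Comparing degrees in \eqref{eq:wronski} shows that $\deg\lambda_\epsilon=1$.

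Let $v$ be the root of $\lambda_\epsilon$, and let $\theta\in B_{\Q_p}$ be the image of $x$. Put $f_\epsilon=F_\epsilon/w_\epsilon$. Since $f_\epsilon'=\lambda_\epsilon h_\epsilon^E/w_\epsilon^2$ and $h_\epsilon^E=N(h_\epsilon)^{e-1}$, we have $(\theta,v,h_\epsilon)\in V(\Q_p)$. The associated function is $g=(f_\epsilon-f_\epsilon(v))/c$, where $cx^a$ is the leading term of $f_\epsilon$ at infinity. The fiber of $g$ above
$$\tau:=\frac{t-f_\epsilon(v)}{c}$$
is given by the unramified polynomial $F_\epsilon-tw_\epsilon$. So our point is good provided that $-\tau/R$ is a square in $\Q_p$.

\smallskip
\textit{Step 3: The square class of $\tau$.} We write $\alpha\sim\beta$ if $\alpha/\beta\to1$ as $\epsilon\to0$. In that case $\alpha/\beta$ is a square for all small $\epsilon$.

In Case I, let $\phi$ be the leading coefficient of $F_\epsilon$, so that $\phi\to1/(a+1)$ and $c=-\phi/\epsilon$. The constant term of $\lambda_\epsilon$ tends to $1$, and its leading coefficient is $-a\epsilon\phi$ by \eqref{eq:wronski}. Hence $\epsilon v\to(a+1)/a$. In particular $|v|\to\infty$ and $1-\epsilon v\to-1/a$. It follows that
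$$f_\epsilon(v)=\frac{F_\epsilon(v)}{(1-\epsilon v)u(v)}\sim-a\phi v^{a+1},\qquad
\tau\sim-a\epsilon v^{a+1}\sim-(a+1)v^a .$$
As $a$ is even, $-\tau/R$ is a square by Lemma \ref{lem:primes} I).

In Case II, we have $c\to1/a$. Also $v=O(\epsilon)$, because $\lambda_\epsilon$ is analytic in $\epsilon$ and $\lambda_0=x$. Since $F_0(0)/u(0)=-1/(2u(0)^2)$, we obtain
$$f_\epsilon(v)=\frac{F_\epsilon(v)}{(v^2-\epsilon)u(v)}\sim\frac1{2\epsilon\,u(0)^2},\qquad
\tau\sim\frac{a}{2p^{2\nu+1}u(0)^2}.$$
Now $-\tau/R$ is a square by Lemma \ref{lem:primes} II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
By Lemmas \ref{lem:rational} and \ref{lem:generic}, $V^\circ(\Q)$ is dense in $\prod_{p\mid aR}V(\Q_p)$. By Lemma \ref{lem:local}, some point of $V^\circ(\Q)$ is therefore good at all $p\mid aR$, and hence at all primes. Its polynomial $P$ satisfies condition ii) of Proposition \ref{prop:crit}. By Lemma \ref{lem:monodromy}, it also satisfies i) and has group $G$ over $\overline{\Q}(s)$. The theorem follows.
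\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In each part we apply Theorem \ref{thm:type} with $e=\ell$, and with a set $S$ containing the primes dividing $2|\Gamma|$. We denote the resulting field by $L$, and its non-empty set of ramified primes by $T$. The $\Gamma$-field $K$ that we construct is ramified at the primes of $T$. Since $S$ may be enlarged at will, we obtain infinitely many such $K$.

a) Take $M=\Q(\zeta_d)$, which has even degree, and apply Proposition \ref{prop:cyclic}.

b) Take $M=\Q(\zeta_\ell)$. For $p\in T$, the extension $\Q_p(p^{1/\ell})/\Q_p$ is then cyclic and totally ramified of degree $\ell$. The group $\Gamma$ is solvable by the Feit--Thompson theorem. For a solvable group $\Gamma$ of odd order, Neukirch \cite{Neu} proved the following: given Galois extensions of $\Q_p$ at finitely many primes $p$, whose groups embed into $\Gamma$, there is a $\Gamma$-field with these completions. Choose $K$ with completion $\Q_p(p^{1/\ell})$ at each $p\in T$. Then $L\cap K=\Q$, and $LK/K$ is unramified by Abhyankar's lemma.

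c) After a change of the variable $t$, we may assume that $\ell$ divides the ramification index of $\Phi$ at a finite branch point. Let $m_1$ be the minimal polynomial of this point, and let $M$ be the splitting field of $(x^2+1)m_1(x)$. Let $S$ contain the set $S_0$ attached to $\Phi$ by Proposition \ref{prop:beck}. For each $p\in T$, the polynomial $m_1$ has a simple root modulo $p$. So there is an arithmetic progression of integers $t_0$ with $\ord_pm_1(t_0)=1$ for all $p\in T$. For these $t_0$, the ramification index of each $p\in T$ in $K=\Phi_{t_0}$ is divisible by $\ell$. By Hilbert's irreducibility theorem, applied to $\Phi L/L(t)$, we can choose $t_0$ in the progression so that $\Gal(KL/L)=\Gamma$. Then $K$ is a $\Gamma$-field with $K\cap L=\Q$, and $LK/K$ is unramified with group $\Gal(L/\Q)$. \qed

\section{Related results and problems}\label{sec:related}

\subsection{Fields with the discriminant of a cyclic field}
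K\"onig \cite[Section 6.2]{Koe} asked which number fields have the same discriminant as a cyclic cubic field. Taking $\ell=3$ below gives infinitely many with group $A_n$, for each $n\ge96$.

\begin{corollary}
Let $\ell$ be an odd prime and $n\ge n_0((\ell-1)^2)$. Then infinitely many number fields of degree $n$, with Galois closure of group $A_n$, have the same discriminant as some cyclic field of degree $\ell$.
\end{corollary}
\begin{proof}
Take $L$ and $K$ as in the proof of Theorem \ref{thm:main}\,a), with $d=\ell$. All ramification in $L$ is tame, and its non-trivial inertia groups are generated by $\ell$-cycles. The discriminant of the fixed field of $A_{n-1}$ is a square, so it equals $\prod_{p\in T}p^{\ell-1}$. This is also the discriminant of $K$.
\end{proof}

\subsection{Double covers}
Inertia groups of odd order cause no obstruction to lifting through a central extension of order $2$. This familiar principle, which is also behind \cite{Mes}, gives the following.

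\begin{corollary}
Theorem \ref{thm:main}\,b) remains true with $A_n$ replaced by its non-split double cover $2.A_n$.
\end{corollary}
\begin{proof}
Take $L$ and $K$ as in the proof of that statement, and let $I\le D$ be the inertia and decomposition groups of $L/\Q$ at a prime $p$. As $|I|$ is odd, the restriction of the double cover to $D$ is inflated from $D/I$. The homomorphism $\Gal(\overline{\Q}_p/\Q_p)\to D/I$ is unramified, so it has an unramified lift to any double cover of $D/I$. We obtain a local lift to $2.A_n$ whose inertia group has order $|I|$.

The obstruction to a global lift is a class in the Brauer group of $\Q$. It vanishes at all finite primes, and is therefore trivial. After a quadratic twist, a global lift agrees with our local lifts on all inertia groups (\cite[Proposition 2.1.7]{Ser}). It is surjective because the cover is non-split. The resulting field is linearly disjoint from $K$, since $2.A_n$ is perfect and $\Gamma$ is solvable. Abhyankar's lemma applies as before.
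\end{proof}

\subsection{Remaining cases}
We have not tried to optimize $n_0(E)$, but our argument does not reach the small values of $n$ in Question \ref{ques}.

We also have no control over the infinite primes. If $M$ has no real embedding, then $v$ is the only finite real critical point of $g$, so a real fiber of $g$ has at most $k+2$ real points. For $\Gamma$ of odd order, our extensions are therefore ramified at infinity.

Finally, for $\ell=2$, Theorem \ref{thm:main}\,c) gives $S_n$ rather than $A_n$. To obtain $A_n$ in the same way, one would need $A_n$-extensions of $\Q$ with all inertia groups of order at most $2$. Their existence for general $n$ is a problem raised in \cite{KNS}, which we do not settle.

\end{document}
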